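\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amsthm,amssymb,fullpage}
\newcommand{\R}{\mathbf R}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\codim}{\operatorname{codim}}
\newcommand{\eps}{\varepsilon}
\newcommand{\wh}{\widehat}
\newcommand{\one}{\mathbf 1}
\newcommand{\op}{\mathrm{op}}
\newcommand{\smin}{s_{\min}}
\newcommand{\cA}{\mathcal A}
\newcommand{\cR}{\mathcal R}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\title{Optimal random designs for linear least squares,\\ and the lower edge of sample covariance matrices}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine what can be achieved with $n$ independent covariate vectors in dimension $d$ when their covariance is fixed and their distribution is otherwise arbitrary.
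For every distribution, the relative excess variances $e_1,\dots,e_d$ of the whitened least squares coefficients satisfy the Kraft-type inequality $\sum_j 1/e_j\le n+1-d$. Asymptotically, this is the only constraint.
It follows that the smallest minimax risk under the quadratic loss with whitened matrix $A$ is equivalent to $(\sigma^2/n)\{\tr A+(\tr A^{1/2})^2/(n-d)\}$, uniformly in $A$ and in $d\le n-n^{2/3}$.
Gaussian covariates, known to be nearly optimal for prediction, can miss this value by an unbounded factor.
We also find the best Bayes risk of ridge regression in the proportional regime, and the exactly optimal design for the determinant criterion.

These results have a spectral counterpart. The sample size needed for an isotropic sample covariance matrix to dominate a given matrix $B$ is, for the best distribution, $\tr\{(I-B^{1/2})^{-2}\}$. Below this threshold, domination is exponentially unlikely for every distribution.
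The proofs rest on an inequality version of the Marchenko--Pastur equation, which requires nothing beyond a second moment.
\end{abstract}

\section{Introduction}

Consider $n$ independent observations from the linear model $Y=\langle\beta^*,X\rangle+\xi$. The covariate $X\in\R^d$ has distribution $P_X$, called the \emph{design}, with invertible second moment matrix $\Sigma=\E[XX^\top]$. The noise $\xi\sim\mathcal N(0,\sigma^2)$ is independent of $X$. We measure the error of an estimator by $\|\wh\beta-\beta^*\|_M^2$, where $M$ is positive definite. The choice $M=\Sigma$ corresponds to prediction and $M=I$ to parameter estimation. A general $M$ corresponds to prediction on a test population with second moment matrix $M$.

Let $S_n=\sum_{i=1}^nX_iX_i^\top$. Mourtada \cite[Theorem 1, Proposition 1 and Section 2.4]{M} showed that the minimax risk over $\beta^*\in\R^d$ is
\begin{equation}\label{eq:minimax}
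\cR_n(P_X,M)=\sigma^2\,\E\tr(MS_n^{-1}).
\end{equation}
It is attained by least squares, and is infinite if $S_n$ is singular with positive probability. (The result is stated there for $M=\Sigma$ and $M=I$; a linear change of variables gives the general case.) He deduced that every design satisfies
\begin{equation}\label{eq:mourtada}
\cR_n(P_X,\Sigma)\ge\frac{\sigma^2d}{n-d+1}.
\end{equation}
Gaussian covariates have risk $\sigma^2d/(n-d-1)$, so for prediction they are almost the most favorable ones.

This leaves open the general question: \emph{given $\Sigma$, which performances are possible for some design, and which are impossible for all?} Already for parameter estimation, it is observed in \cite[Section 2.4]{M} that the argument behind \eqref{eq:mourtada} does not seem to extend. The natural guess is that the Gaussian risk $\sigma^2\tr A/(n-d-1)$, where $A=\Sigma^{-1/2}M\Sigma^{-1/2}$, remains essentially a lower bound. This guess is false. We show that
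\begin{equation}\label{eq:main}
\inf_{P_X:\ \E XX^\top=\Sigma}\cR_n(P_X,M)
=(1+o(1))\,\frac{\sigma^2}{n}\Big\{\tr A+\frac{(\tr A^{1/2})^2}{n-d}\Big\}.
\end{equation}
The $n-d$ observations in excess of the dimension form a budget. A design may distribute this budget among directions in any way, but cannot increase it. Gaussian covariates distribute it evenly.

The same question arises for the sample covariance matrix $\wh\Sigma_n=S_n/n$. A large literature gives conditions on $P_X$ under which $\wh\Sigma_n$ is bounded from below. In the second part of this paper, we identify the lower bounds that some distribution can satisfy. When $\Sigma=I$, the threshold for $\wh\Sigma_n\succ B$ is
\begin{equation}\label{eq:threshold}
n\approx\sum_{j=1}^d\frac1{(1-\sqrt{b_j})^2},
\end{equation}
where the $b_j$ are the eigenvalues of $B$.

\subsection{Summary of contributions}

Section~\ref{sec:ls} contains our results on regression.
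\begin{enumerate}
\item We prove a non-asymptotic inequality on the expected resolvent of $S_n$, valid for every distribution (Theorem~\ref{thm:mp}). It is a one-sided and anisotropic form of the Marchenko--Pastur equation.
\item We characterize the attainable covariance matrices of the least squares estimator (Theorem~\ref{thm:kraft}). One inequality is necessary, and mixtures of Gaussians concentrated near orthogonal subspaces show that it is asymptotically sufficient.
\item We deduce \eqref{eq:main} (Theorem~\ref{thm:risk}). The lower bound holds for all $n\ge d$ and reduces to \eqref{eq:mourtada} when $M=\Sigma$. The upper bound holds for $n-d\ge n^{2/3}$, uniformly over all losses.
\item We give the analogous characterization for ridge regression, where $d$ may exceed $n$ (Theorem~\ref{thm:ridge}). For the expected log-determinant, we show that the uniform distribution on the sphere is exactly optimal for all $n$ and $d$ (Theorem~\ref{thm:det}).
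\end{enumerate}
Section~\ref{sec:edge} turns to the lower edge of the spectrum.
\begin{enumerate}
\item[5.] We establish the threshold \eqref{eq:threshold} in both directions, with exponential bounds on the probabilities (Theorem~\ref{thm:edge}). The impossibility statement is the most delicate part of the paper, since it concerns events of very small probability under an arbitrary distribution.
\end{enumerate}

\subsection{Related work}

The closest work is \cite{M}, whose proof of \eqref{eq:mourtada} combines exchangeability, the Sherman--Morrison formula and Jensen's inequality for leverage scores. We keep its idea of adding one observation and using exchangeability, but replace the leverage score by a quadratic form that depends on a free matrix. Holzm\"uller \cite{H} obtained a counterpart of \eqref{eq:mourtada} for interpolation with $d\ge n$. The minimax risk for a given design has also been studied for quantiles \cite{EME} and under elliptical constraints \cite{PWX}, and minimax lower bounds under covariate shift appear in \cite{LZCF}. Epperly and Webber \cite{EW} identify worst-case optimal embeddings for sketched least squares, a different extremal problem. To our knowledge, the optimum over designs in \eqref{eq:main} was not known for anisotropic losses in the proportional regime.

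For ridge regression, exact limits are known for covariates with independent coordinates up to a linear map \cite{MP,DW}. Opper and Vivarelli \cite{OV} gave a lower bound on the Bayes risk in terms of the spectrum alone, and Sollich and Halees \cite{SH} discuss the limits of such bounds. Classical optimal design \cite{Pu} optimizes the information matrix $\Sigma$. Here $\Sigma$ is fixed, and we optimize the effect of sampling, which is of leading order when $d$ is comparable to $n$. The square-root rule behind \eqref{eq:main} is of the same kind as Neyman's allocation in stratified sampling \cite{N}.

Lower bounds on the smallest eigenvalue of $\wh\Sigma_n$ under weak assumptions appear in \cite{SV,KM,O,M}, and the Bai--Yin limit \cite{BY} is extended to dependent coordinates in \cite{CT}. In the opposite direction, \cite[Proposition 4]{M} shows for every isotropic distribution in dimension $d\ge2$ that small eigenvalues occur with at least an exponentially small probability. Our use of a resolvent below the spectrum comes from the barrier method \cite{BSS,SV}. Srivastava and Trevisan \cite{ST} proved that the bound of \cite{BSS} is optimal among online algorithms on a worst-case input. Theorem~\ref{thm:edge} concerns independent sampling from every distribution, with an arbitrary target $B$.

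\paragraph{Notation.}
We write $\|x\|_A^2=\langle Ax,x\rangle$. The notation $A\succ B$ (respectively $A\succeq B$) means that $A-B$ is positive definite (respectively semi-definite). A random vector is \emph{isotropic} if $\E[XX^\top]=I$; it need not be centered. The smallest singular value of a matrix is denoted $\smin$.

\section{Optimal designs for least squares}\label{sec:ls}

Replacing $X$ by $\Sigma^{-1/2}X$ and $M$ by $A=\Sigma^{-1/2}M\Sigma^{-1/2}$ leaves \eqref{eq:minimax} unchanged. We therefore work with isotropic vectors, in any convenient orthonormal basis.

\subsection{A Marchenko--Pastur inequality}

We use two elementary facts.

\begin{lemma}\label{lem:basic}
Let $Q,G\succ0$, let $u,x\in\R^d$, and let $V$ be symmetric. Then
\begin{align}
\|u+x\|^2_{(Q+xx^\top)^{-1}}&\le\|u\|^2_{Q^{-1}}+1,\label{eq:loo}\\
\tr(GVG^{-1}V)&\ge\tr(V^2).\label{eq:comm}
\end{align}
\end{lemma}

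\begin{proof}
For every $\theta$, the Cauchy--Schwarz inequality gives
\[
\langle u+x,\theta\rangle\le\|u\|_{Q^{-1}}\|\theta\|_Q+|\langle x,\theta\rangle|
\le(\|u\|_{Q^{-1}}^2+1)^{1/2}\|\theta\|_{Q+xx^\top},
\]
and \eqref{eq:loo} follows by duality. In an eigenbasis of $G$, with eigenvalues $\gamma_j$, the left side of \eqref{eq:comm} equals $\frac12\sum_{j,k}V_{jk}^2(\gamma_j/\gamma_k+\gamma_k/\gamma_j)\ge\sum_{j,k}V_{jk}^2$.
\end{proof}

\begin{theorem}\label{thm:mp}
Let $X$ be isotropic. Let $H=\diag(h_j)\succeq0$ be such that $H+S_n$ is almost surely invertible, and set $g_j=\E[((H+S_n)^{-1})_{jj}]$. For all real $v_1,\dots,v_d$, with the convention $0\cdot\infty=0$,
\begin{equation}\label{eq:mp}
\sum_{j=1}^dv_j^2\le n+1+\sum_{j=1}^d\big\{(n+1)(v_j-1)^2+h_jv_j^2\big\}g_j.
\end{equation}
\end{theorem}

\begin{proof}
Add an independent observation $X_{n+1}$. Let $V=\diag(v_j)$, $G=(H+S_{n+1})^{-1}$ and $G_i=(H+S_{n+1}-X_iX_i^\top)^{-1}$. We apply \eqref{eq:comm}, and then \eqref{eq:loo} with $x=X_i$ and $u=(V-I)X_i$:
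\[
\tr(V^2)\le\tr(GVHV)+\sum_{i=1}^{n+1}\|VX_i\|_G^2
\le\tr(GVHV)+\sum_{i=1}^{n+1}\big(1+\|(V-I)X_i\|_{G_i}^2\big).
\]
Each $G_i$ is independent of $X_i$ and distributed as $(H+S_n)^{-1}$. By isotropy, $\E\|(V-I)X_i\|_{G_i}^2=\sum_j(v_j-1)^2g_j$. Moreover $G\preceq(H+S_n)^{-1}$, so that $\E\tr(GVHV)\le\sum_jh_jv_j^2g_j$.
\end{proof}

Equality in \eqref{eq:loo} requires $u$ to be parallel to $x$. This suggests that the extremal designs are supported near the eigenspaces of $V$, and it guides the constructions of Section~\ref{sec:designs}.

\subsection{The attainable variances}

The error of least squares has covariance $\sigma^2\E[S_n^{-1}]$. We define the \emph{excess variance} $e_j$ in direction $j$ by
\[
\E[(S_n^{-1})_{jj}]=\frac{1+e_j}{n+1}.
\]
Since $(S_n^{-1})_{jj}\ge1/(S_n)_{jj}$, Jensen's inequality shows that $e_j\ge1/n$. For Gaussian covariates, $e_j=(d+2)/(n-d-1)$ in every direction.

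\begin{theorem}[Kraft inequality for least squares]\label{thm:kraft}
\leavevmode
\begin{enumerate}
\item[\rm(i)] Let $X$ be isotropic, with $S_n$ almost surely invertible. In every orthonormal basis,
\begin{equation}\label{eq:kraft}
\sum_{j=1}^d\frac1{e_j}\le n+1-d.
\end{equation}
\item[\rm(ii)] For every $\eps\in(0,1)$, there are $n_0$ and $C_\eps$ with the following property. Let $n\ge n_0$ and $n-d\ge n^{2/3}$, and let $f_1,\dots,f_d>0$ satisfy $\sum_j1/f_j\le n-d$. There exists an isotropic design, which is a finite mixture of nondegenerate Gaussians, such that
\[
\E[S_n^{-1}]\preceq\frac1n\diag\Big(1+(1+\eps)f_j+\frac{C_\eps\log n}{n-d}\Big).
\]
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of {\rm(i)}]
Apply \eqref{eq:mp} with $H=0$ and $v_j=1+1/e_j$. If $e_j<\infty$, then $(n+1)(v_j-1)^2g_j=1/e_j+1/e_j^2$ and $v_j^2=1+2/e_j+1/e_j^2$. If $e_j=\infty$, these quantities equal $0$ and $1$. In both cases their difference is $1+1/e_j$, so that $\sum_j(1+1/e_j)\le n+1$.
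\end{proof}

Part (ii) is proved in Section~\ref{sec:proof-kraft}. The name refers to Kraft's inequality in source coding, where a single additive constraint likewise describes all attainable profiles. The quantity $1/e_j$ is the number of surplus observations spent on direction $j$.

\subsection{Minimax risk under an arbitrary quadratic loss}

\begin{theorem}\label{thm:risk}
Let $\Sigma,M\succ0$ and $A=\Sigma^{-1/2}M\Sigma^{-1/2}$. For $n\ge d$, every design with $\E[XX^\top]=\Sigma$ satisfies
\begin{equation}\label{eq:risk-lower}
\cR_n(P_X,M)\ge\frac{\sigma^2}{n+1}\Big\{\tr A+\frac{(\tr A^{1/2})^2}{n+1-d}\Big\}.
\end{equation}
Conversely, if $n\ge n_0(\eps)$ and $n-d\ge n^{2/3}$, some such design satisfies
\begin{equation}\label{eq:risk-upper}
\cR_n(P_X,M)\le\frac{\sigma^2}{n}\Big\{\tr A+\frac{(1+\eps)(\tr A^{1/2})^2+C_\eps(\log n)\tr A}{n-d}\Big\}.
\end{equation}
In particular, \eqref{eq:main} holds as $n\to\infty$, uniformly over $d\le n-n^{2/3}$, $\Sigma$ and $M$.
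\end{theorem}

\begin{proof}
Whiten, and choose a basis in which $A=\diag(a_j)$. We may assume that the risk is finite, and it then equals $\sigma^2\sum_ja_j(1+e_j)/(n+1)$. By the Cauchy--Schwarz inequality and \eqref{eq:kraft},
\[
\Big(\sum_j\sqrt{a_j}\Big)^2\le\Big(\sum_ja_je_j\Big)\Big(\sum_j\frac1{e_j}\Big)\le(n+1-d)\sum_ja_je_j.
\]
This proves \eqref{eq:risk-lower}. For \eqref{eq:risk-upper}, apply Theorem~\ref{thm:kraft}(ii) with $1/f_j=(n-d)\sqrt{a_j}/\tr A^{1/2}$.
\end{proof}

Let $r(A)=(\tr A^{1/2})^2/\tr A\in[1,d]$. Theorem~\ref{thm:risk} says that the best design inflates the classical risk $\sigma^2\tr A/n$ by the factor $1+r(A)/(n-d)$. For Gaussian covariates, this factor is asymptotically $1+d/(n-d)$. The two agree for prediction, where $r(A)=d$. In general their ratio is $n/(n-d+r(A))$, which can be as large as about $n^{1/3}$ in the range of the theorem. When $r(A)\gg\log n$, the second term of \eqref{eq:main} is sharp on its own, even if it is negligible compared with the first.

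\begin{remark}[Parameter estimation]
For $M=I$, we have $A=\Sigma^{-1}$. The extension of \eqref{eq:mourtada} to estimation is therefore
\[
\inf_{\wh\beta}\sup_{\beta^*}\E\|\wh\beta-\beta^*\|^2\ge\frac{\sigma^2}{n+1}\Big\{\tr(\Sigma^{-1})+\frac{(\tr\Sigma^{-1/2})^2}{n+1-d}\Big\}.
\]
By \eqref{eq:risk-upper}, the stronger bound $\sigma^2\tr(\Sigma^{-1})/(n-d+1)$ is false in general.
\end{remark}

\subsection{Ridge regression}

Give $\beta^*$ a Gaussian prior, with covariance $\diag(\mu_j)\succ0$ in whitened coordinates. In the language of Gaussian processes, the $\mu_j$ are the eigenvalues of the kernel. Let $h_j=\sigma^2/\mu_j$. The posterior covariance is $\sigma^2(H+S_n)^{-1}$, so the Bayes prediction risk is $\sigma^2\sum_jg_j$. Define the \emph{effective sample size} $n_j$ of direction $j$ by $g_j=1/(h_j+n_j)$. Then $n_j\ge0$ since $(H+S_n)^{-1}\preceq H^{-1}$, and $n_j\le n$ by Jensen's inequality.

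\begin{theorem}\label{thm:ridge}
Let $n,d\ge1$ and $h_1,\dots,h_d>0$.
\begin{enumerate}
\item[\rm(i)] The effective sample sizes of every isotropic design satisfy
\begin{equation}\label{eq:ridge}
\sum_{j=1}^d\frac{n_j}{(h_j+n_j)(n+1-n_j)}\le1.
\end{equation}
\item[\rm(ii)] Let $\eps\in(0,1)$, $n\ge n_0(\eps)$ and $\min_jh_j\ge\eps n$. For any $n_1,\dots,n_d\in[0,n]$ satisfying \eqref{eq:ridge}, some isotropic design has $g_j\le(1+\eps)/(h_j+n_j)$ for all $j$.
\end{enumerate}
\end{theorem}

\begin{proof}[Proof of {\rm(i)}]
Let $N=n+1$ and $v_j=N/(N-n_j)$. Since $1-h_jg_j=n_jg_j$,
\[
v_j^2-\{N(v_j-1)^2+h_jv_j^2\}g_j
=g_j\,\frac{N^2n_j-Nn_j^2}{(N-n_j)^2}=\frac{Nn_jg_j}{N-n_j}.
\]
Summing over $j$ and using \eqref{eq:mp} gives \eqref{eq:ridge}.
\end{proof}

Part (ii) is proved in Section~\ref{sec:proof-ridge}. Its assumption on $h_j$ is the usual scaling of the proportional regime. Under this assumption, the smallest Bayes risk compatible with a given spectrum is, up to a factor $1+\eps$, the minimum of $\sigma^2\sum_j(h_j+n_j)^{-1}$ subject to \eqref{eq:ridge}. The bound of \cite{OV} uses only the constraints $n_j\le n$.

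If $h_j=h$ and $n_j=\nu$ for all $j$, equality in \eqref{eq:ridge} reads $d\nu=(h+\nu)(n+1-\nu)$. Up to the shift from $n$ to $n+1$, this is the Marchenko--Pastur equation for the Stieltjes transform $1/(h+\nu)$.

\subsection{The determinant criterion}

For the log-determinant, the optimal design can be found exactly. Let $S_n^\circ$ denote the matrix $S_n$ for the uniform distribution on the sphere of radius $\sqrt d$.

\begin{theorem}\label{thm:det}
For all $n,d\ge1$, all $\lambda\ge0$ and every distribution with $\E\|X\|^2\le d$,
\[
\E\log\det(\lambda I+S_n)\le\E\log\det(\lambda I+S_n^\circ).
\]
\end{theorem}

The proof is in Section~\ref{sec:proof-det}. Under an isotropic Gaussian prior, the mutual information between $\beta^*$ and the data is $\frac12\E\log\det(I+S_n/\lambda)$ for a suitable $\lambda>0$. The spherical design thus maximizes it at every sample size and noise level.

\section{The lower edge for an arbitrary distribution}\label{sec:edge}

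We now ask for which matrices $B$ the event $\wh\Sigma_n\succ B$ can be likely.

\begin{theorem}\label{thm:edge}
Let $0\preceq B\preceq I$ have eigenvalues $b_1,\dots,b_d$, and let $\eps\in(0,1]$.
\begin{enumerate}
\item[\rm(i)] If $\sum_j(1+\eps-\sqrt{b_j})^{-2}\ge n$, then every isotropic distribution satisfies
\[
\P(\wh\Sigma_n\succ B)\le2\exp(-\eps^5n/400).
\]
\item[\rm(ii)] If $\max_j\sqrt{b_j}<1-\eps$ and $\sum_j(1-\eps-\sqrt{b_j})^{-2}\le n$, then some isotropic distribution satisfies $\P(\wh\Sigma_n\succ B)\ge1-Ce^{-cn}$, where $C,c>0$ depend only on $\eps$.
\end{enumerate}
\end{theorem}

For $B=tI$, the threshold \eqref{eq:threshold} is the Bai--Yin value $t=(1-\sqrt{d/n})^2$. For a general covariance $\Sigma$ with eigenvalues $\lambda_j$, whitening and taking $B=t\Sigma^{-1}$ with $t\le\min_j\lambda_j$ shows that the threshold for $\lambda_{\min}(\wh\Sigma_n)>t$ is
\[
n\approx\sum_{j=1}^d\big(1-\sqrt{t/\lambda_j}\big)^{-2}.
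\]

\begin{remark}[Gaussian covariates are suboptimal]
Let $d/n\to\gamma\in(0,1)$ and $B=b\Pi$, where $\Pi$ is an orthogonal projection of rank $k=o(n)$. For Gaussian covariates, the Schur complement of $S_n$ on the range of $\Pi$ is a Wishart matrix with $n-d+k$ degrees of freedom. Hence $\wh\Sigma_n\succ B$ fails with high probability when $b>1-\gamma$. By Theorem~\ref{thm:edge}(ii), other isotropic distributions achieve every fixed $b<1$.
\end{remark}

\paragraph{Idea of the proof.}
Formally, we would like to use \eqref{eq:mp} with the negative regularization $H=-nB$. Ignoring the difference between $n$ and $n+1$, the choice $v_j=(1-\sqrt{b_j})^{-1}$ cancels the coefficient of $g_j$. What remains is $\sum_jv_j^2\le n$, which is \eqref{eq:threshold}.

The difficulty is that $(S_n-nB)^{-1}$ is positive only on the event under study. This event may have a tiny probability, and may be destroyed by removing one observation. Such \emph{pivotal} observations can be very large, and we have no moment bound to control them. We therefore first restrict the problem to a subspace of small codimension on which \emph{every} vector is unlikely to be pivotal. The subspace is selected by maximizing a penalized probability, a device similar to the extraction of spread families in \cite{ALWZ}.

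\section{Proof of Theorem~\ref{thm:edge}(i)}

We may assume that $n\ge5/\eps^4$, since otherwise the bound exceeds $1$, and that $\P(\wh\Sigma_n\succ B)>0$. Set
\[
\rho=1+\eps,\qquad\eta=1-\frac1\rho=\frac\eps\rho,\qquad\kappa=\frac{\eps^2}{100}.
\]

\subsection{Restriction to a stable subspace}

For a subspace $F\subset\R^d$, say that $S\succ nB$ \emph{on $F$} if $\langle(S-nB)\theta,\theta\rangle>0$ for all nonzero $\theta\in F$. Let $p(F)=\P(S_n\succ nB\text{ on }F)$.

\begin{lemma}\label{lem:pin}
There is a subspace $F$ such that $p(F)>0$, $p(\R^d)\le e^{-\kappa\codim F}$, and
\begin{equation}\label{eq:pin}
\P(S_n+xx^\top\succ nB\text{ on }F)\le e^{2\kappa}p(F)\qquad\text{for all }x\in\R^d.
\end{equation}
\end{lemma}

\begin{proof}
Let $\psi(F)=\log p(F)-\kappa\codim F\le0$. Choose $F$ such that $\psi(F)\ge\psi(\R^d)$ and $\psi(F)\ge\sup\psi-\kappa$. The first inequality gives the first two claims. The event in \eqref{eq:pin} implies that $S_n\succ nB$ on $F\cap x^\perp$. This subspace has codimension at most $\codim F+1$, and $\psi(F\cap x^\perp)\le\psi(F)+\kappa$. Hence $p(F\cap x^\perp)\le e^{2\kappa}p(F)$.
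\end{proof}

It now suffices to prove that $\codim F>\eps^3n/4$. Suppose, to the contrary, that $\codim F\le\eps^3n/4$.

From now on we work in $F$. We replace each $X_i$ by its orthogonal projection on $F$, which is isotropic in $F$, and $B$ by its compression to $F$. Define
\[
V=\rho(\rho I-B^{1/2})^{-1},\qquad T=\tr(V^2).
\]
Then $V$ commutes with $B$, and
\begin{equation}\label{eq:V}
V-I=\rho^{-1}B^{1/2}V,\qquad\|V\|_\op\le\rho/\eps.
\end{equation}
The function $b\mapsto(\rho-\sqrt b)^{-2}$ is increasing on $[0,1]$ and bounded by $\eps^{-2}$. By Cauchy interlacing and the assumption of the theorem,
\begin{equation}\label{eq:Tlower}
T\ge\rho^2\Big(n-\frac{\codim F}{\eps^2}\Big)\ge(1+\eps)^2\Big(1-\frac\eps4\Big)n\ge\Big(1+\frac{7\eps}4\Big)n.
\end{equation}

\subsection{The resolvent inequality on the event}

Add an independent observation $x=X_{n+1}$, and consider the events
\[
\cA=\{S_n\succ nB\}\ \subset\ \cA^+=\{S_{n+1}\succ nB\},\qquad q=\P(\cA)>0.
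\]
Let $G=(S_{n+1}-nB/\rho)^{-1}$ on $\cA^+$, and $G_0=(S_n-nB/\rho)^{-1}$ on $\cA$. On $\cA^+$, we have $G^{-1}\succ\eta S_{n+1}\succ\eta nB$. Therefore
\begin{equation}\label{eq:Gbounds}
\|x\|_G^2\le\frac1\eta,\qquad B^{1/2}GB^{1/2}\preceq\frac I{\eta n}.
\end{equation}
The second bound also holds for $G_0$ on $\cA$.

By \eqref{eq:comm}, on $\cA^+$,
\[
T\le\tr(GVG^{-1}V)=\sum_{i=1}^{n+1}\|VX_i\|_G^2-\frac n\rho\tr(GV^2B).
\]
The event $\cA^+$ and the matrix $G$ are symmetric functions of the $n+1$ observations, and $\tr(GV^2B)\ge0$. Taking expectations on $\cA^+$ and using $\cA\subset\cA^+$, we obtain
\begin{equation}\label{eq:event}
qT\le(n+1)\,\E\big[\one_{\cA^+}\|Vx\|_G^2\big]-\frac n\rho\,\E\big[\one_\cA\tr(GV^2B)\big].
\end{equation}
We split the first expectation according to whether $x$ is pivotal.

\paragraph{Non-pivotal observation.}
On $\cA$, inequality \eqref{eq:loo} gives $\|Vx\|_G^2\le1+\|(V-I)x\|_{G_0}^2$. The vector $x$ is isotropic and independent of $(\one_\cA,G_0)$. By \eqref{eq:V},
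\[
(n+1)\,\E\big[\one_\cA\|Vx\|_G^2\big]\le(n+1)q+\frac{n+1}{\rho^2}\,\E\big[\one_\cA\tr(G_0V^2B)\big].
\]
Since $\eps n\ge1$, we have $(n+1)/\rho^2\le n/\rho$. The last term therefore nearly cancels with the last term of \eqref{eq:event}. Indeed, on $\cA$ the matrix $G_0-G$ has rank at most one and satisfies $0\preceq G_0-G\preceq G_0$. By \eqref{eq:V} and \eqref{eq:Gbounds},
\[
\frac n\rho\tr\big((G_0-G)V^2B\big)\le\frac n\rho\cdot\frac{\|V\|_\op^2}{\eta n}\le\frac4{\eps^3}.
\]

\paragraph{Pivotal observation.}
On $\cA^+$, the relations \eqref{eq:V} and \eqref{eq:Gbounds} give
\[
\|Vx\|_G^2\le2\|x\|_G^2+2\|(V-I)x\|_G^2\le\frac2\eta\Big(1+\frac{\|Vx\|^2}n\Big).
\]
The right side depends only on $x$. By \eqref{eq:pin}, $\P(\cA^+\setminus\cA\mid x)\le(e^{2\kappa}-1)q$ for every value of $x$. Since $\E\|Vx\|^2=T$, it follows that
\[
\E\big[\one_{\cA^+\setminus\cA}\|Vx\|_G^2\big]\le(e^{2\kappa}-1)\,q\cdot\frac2\eta\Big(1+\frac Tn\Big).
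\]

\subsection{Conclusion of the proof}

Insert these bounds in \eqref{eq:event} and divide by $q$:
\[
T\le n+1+\frac4{\eps^3}+\frac{2(n+1)(e^{2\kappa}-1)}\eta\Big(1+\frac Tn\Big).
\]
As $n\ge5/\eps^4$, we have $1+4/\eps^3\le\eps n$ and $n+1\le1.2\,n$. In addition, $e^{2\kappa}-1\le0.0203\,\eps^2$ and $2/\eta\le4/\eps$. Hence $\tau=T/n$ satisfies $\tau\le1+\eps+(\eps/10)(1+\tau)$, that is,
\[
\tau(1-\eps/10)\le1+1.1\,\eps.
\]
On the other hand, \eqref{eq:Tlower} gives $\tau(1-\eps/10)\ge1+1.475\,\eps$, a contradiction. Thus $\codim F>\eps^3n/4$, and Lemma~\ref{lem:pin} yields $p(\R^d)\le\exp(-\eps^5n/400)$.\qed

\section{Construction of the optimal designs}\label{sec:designs}

\subsection{Preliminary: block designs}

Let $(I_k)$ be a finite partition of $\{1,\dots,d\}$, with $d_k=|I_k|$, and let $(p_k)$ be positive weights summing to $1$. The associated \emph{block design} draws a label $k$ with probability $p_k$. The coordinates in $I_k$ are then independent $\mathcal N(0,1/p_k)$ variables, and the other coordinates are zero. This design is isotropic. If $N_k\sim\mathrm{Bin}(n,p_k)$ is the number of observations with label $k$, then
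\begin{equation}\label{eq:block}
S_n=\bigoplus_kp_k^{-1}Z_k^\top Z_k,
\end{equation}
where, given the labels, the $Z_k$ are independent $N_k\times d_k$ standard Gaussian matrices.

We use two classical facts on an $N\times m$ standard Gaussian matrix $Z$. First, $\E[(Z^\top Z)^{-1}]=I/(N-m-1)$ if $N\ge m+2$ \cite{A}. Second, by \cite[Theorem II.13]{DS}, for $N\ge m$ and $t\ge0$,
\begin{equation}\label{eq:DS}
\P\big(\smin(Z)\le\sqrt N-\sqrt m-t\big)\le e^{-t^2/2},\qquad
\P\big(\|Z\|_\op\ge\sqrt N+\sqrt m+t\big)\le e^{-t^2/2}.
\end{equation}

\subsection{Proof of Theorem~\ref{thm:kraft}(ii)}\label{sec:proof-kraft}

With several blocks, the matrix \eqref{eq:block} is singular with positive probability, so the risk is infinite. A small perturbation removes this defect.

\begin{lemma}\label{lem:block}
There is an absolute constant $C$ such that the following holds for $n$ large enough. Let $(I_k)$ be a partition into nonempty blocks, and let $s_k\ge n^{3/5}$ be real numbers with $\sum_k(d_k+s_k)=n$. There is an isotropic finite mixture of nondegenerate Gaussians for which $\E[S_n^{-1}]$ is diagonal and, for $j\in I_k$,
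\[
\E[(S_n^{-1})_{jj}]\le\frac1n\Big(1+\frac{d_k}{s_k}\Big)\Big(1+C\,\frac{d_k+s_k}{s_k^2}\Big).
\]
\end{lemma}

\begin{proof}
Let $X^0$ follow the block design with $p_k=(d_k+s_k)/n$. Set $X=\sqrt{1-\theta}\,X^0+\sqrt\theta\,W$, where $\theta=n^{-6}$ and $W\sim\mathcal N(0,I)$ is independent of $X^0$. Write $\mathbf X,\mathbf X^0,\mathbf W$ for the corresponding $n\times d$ data matrices, and $S_n^0=(\mathbf X^0)^\top\mathbf X^0$.

Let $\Omega$ be the event that $\|\mathbf W\|_\op\le3\sqrt n$ and that, for all $k$, $N_k-d_k\ge s_k/2$ and $\smin(Z_k)\ge1$. By Hoeffding's inequality, $\P(N_k-d_k<s_k/2)\le\exp(-n^{1/5}/2)$. When $N_k-d_k\ge s_k/2$, we have $\sqrt{N_k}-\sqrt{d_k}\ge s_k/(4\sqrt n)\ge n^{1/10}/4$. By \eqref{eq:DS} and a union bound, $\P(\Omega^c)\le e^{-cn^{1/5}}$ for an absolute $c>0$ and large $n$.

\emph{Contribution of $\Omega^c$.}
The quantity $1/(S_n^{-1})_{jj}$ is the squared distance from the $j$-th column of $\mathbf X$ to the span of the other columns. Given the labels, the entries of $\mathbf X$ are independent centered Gaussians with variance at least $\theta$. This squared distance therefore stochastically dominates $\theta\chi^2_{n-d+1}$. Since $n-d\ge n^{3/5}$, we obtain $\E[(S_n^{-1})_{jj}^2]\le\theta^{-2}$ for large $n$. By the Cauchy--Schwarz inequality, $\E[\one_{\Omega^c}(S_n^{-1})_{jj}]\le n^{-3}$ for large $n$.

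\emph{Contribution of $\Omega$.}
On $\Omega$, we have $\smin(\mathbf X^0)\ge1$. Hence $\|\mathbf X\beta\|\ge(\sqrt{1-\theta}-3\sqrt{\theta n})\|\mathbf X^0\beta\|$ for all $\beta$, and $S_n\succeq(1-1/n)S_n^0$ for large $n$.

Let $U=N_k-d_k-1$. Its mean is $\mu=s_k-1$, and its variance is at most $d_k+s_k$. On $\Omega$, we have $U\ge\mu/3$. Conditioning on the labels and using the formula for the inverse Wishart mean,
\[
\E\big[\one_\Omega((S_n^0)^{-1})_{jj}\big]\le p_k\,\E\Big[\frac{\one(U\ge\mu/3)}U\Big].
\]
For $U\ge\mu/3$,
\[
\frac1U=\frac1\mu-\frac{U-\mu}{\mu^2}+\frac{(U-\mu)^2}{\mu^2U}
\le\frac1\mu-\frac{U-\mu}{\mu^2}+\frac{3(U-\mu)^2}{\mu^3}.
\]
The last expression is positive for all real $U$. Taking its expectation gives
\[
\E\Big[\frac{\one(U\ge\mu/3)}U\Big]\le\frac1\mu+\frac{3(d_k+s_k)}{\mu^3}\le\frac1{s_k}\Big(1+26\,\frac{d_k+s_k}{s_k^2}\Big).
\]
Now $p_k/s_k=(1+d_k/s_k)/n$. The factor $(1-1/n)^{-1}$ and the term $n^{-3}$ are absorbed in $C$, because $(d_k+s_k)/s_k^2\ge1/n$. Finally, $\E[S_n^{-1}]$ is diagonal because the design is invariant under sign changes of the coordinates.
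\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:kraft}{\rm(ii)}]
Let $m=n-d$. Decreasing the $f_j$ if necessary, assume that $\sum_j1/f_j=m$. Fix $\delta\in(0,1)$ such that $(1+\delta)/(1-\delta)^2\le1+\eps/2$, and set
\[
x_j=\frac{1-\delta}{f_j}+\frac{\delta m}d\in\Big[\frac{\delta m}d,\,m\Big],\qquad\text{so that}\quad\sum_jx_j=m.
\]
Group the indices $j$ according to the integer $\lfloor\log x_j/\log(1+\delta)\rfloor$. This gives $J\le C_\delta\log n$ nonempty blocks, within which the $x_j$ differ by a factor at most $1+\delta$. Define
\[
s_k=(1-\delta)\sum_{j\in I_k}x_j+\frac{\delta m}J.
\]
Then $\sum_ks_k=m$. Since $m\ge n^{2/3}$, we also have $s_k\ge\delta m/J\ge n^{3/5}$ for large $n$. For $j\in I_k$, the ratio $y=d_k/s_k$ satisfies
\[
y\le\frac{1+\delta}{(1-\delta)x_j}\le\Big(1+\frac\eps2\Big)f_j,\qquad\frac y{s_k}\le n^{-1/5}.
\]
Lemma~\ref{lem:block} now gives
\[
n\,\E[(S_n^{-1})_{jj}]\le1+y+\frac{C(1+y)^2}{s_k}\le1+(1+2Cn^{-1/5})\,y+\frac{2CJ}{\delta m},
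\]
which is the desired bound for $n\ge n_0(\eps)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:ridge}(ii)}\label{sec:proof-ridge}

\paragraph{The design.}
Let $\delta=\eps^2/12$ and $J=\lfloor1/\delta\rfloor+1$. For $0\le k<J$, let $m_k=k\delta n$ and
\[
I_k=\big\{j:\max(\lfloor n_j/(\delta n)\rfloor-1,0)=k\big\},\qquad
w_k=\sum_{j\in I_k}\frac{m_k}{(h_j+m_k)(n-m_k)},
\]
with $w_k=0$ if $I_k$ is empty. For $j\in I_k$, we have $m_k\ge n_j-2\delta n$. If $k\ge1$, we also have $m_k\le n_j-\delta n$, and therefore, for $n\ge3/\delta$,
\[
\frac{n+1-n_j}{n-m_k}\le\frac{n-n_j+1}{n-n_j+\delta n}\le\frac{n+1}{(1+\delta)n}\le1-\frac\delta3.
\]
Since $u\mapsto u/(h_j+u)$ is increasing, \eqref{eq:ridge} implies that $\sum_kw_k\le1-\delta/3$. We use the block design with
\[
p_k=w_k+\frac{1-\sum_lw_l}J\ge w_k+c_0,\qquad c_0=\frac\delta{3J}.
\]
An observation whose label corresponds to an empty block is zero.

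\paragraph{Analysis of one block.}
Fix a nonempty block with $k\ge1$, and drop the index $k$ from $p_k,m_k,N_k,Z_k$. Let $D=\diag(ph_j)_{j\in I_k}$ and $K=(I+ZD^{-1}Z^\top)^{-1}$. Let $z_j$ be the column of $Z$ indexed by $j$, let $K_j$ be the analogue of $K$ with this column removed, and set $Y_j=\langle K_jz_j,z_j\rangle$. The Schur complement formula gives
\begin{equation}\label{eq:schur}
((H+S_n)^{-1})_{jj}=\frac1{h_j+Y_j/p},\qquad N-\tr K=\sum_{j\in I_k}\frac{Y_j}{ph_j+Y_j}.
\end{equation}
In addition, $K\preceq K_j\preceq I$ and $\tr K_j\le\tr K+1$.

Condition on $N$, and let $t=\E[\tr K\mid N]$. Then $t\le\E[Y_j\mid N]\le t+1$. Applying Jensen's inequality to the second identity in \eqref{eq:schur}, we get $N+1\le\Phi(t+1)$, where
\[
\Phi(u)=u+\sum_{j\in I_k}\frac u{ph_j+u}.
\]
The function $\Phi$ is increasing, and
\[
\Phi(pm)=pm+w_k(n-m)\le pn-c_0(n-m)\le pn-c_0\delta n.
\]
By Chebyshev's inequality, $N\ge pn-c_0\delta n$ with probability $1-O_\eps(1/n)$. On this event, $t+1\ge pm\ge c_0\delta n$.

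Next, $N-\tr K=\tr\phi(D^{-1/2}Z^\top ZD^{-1/2})$ with $\phi(u)=u/(1+u)$. By interlacing, replacing one row of $Z$ changes this trace by at most $1$. The Efron--Stein inequality gives $\operatorname{Var}(\tr K\mid N)\le n$. Also, given $K_j$, the variable $Y_j$ has mean $\tr K_j\ge\tr K$ and variance $2\tr(K_j^2)\le2n$. By Chebyshev's inequality again, $Y_j\ge(1-\delta)pm$ with probability $1-O_\eps(1/n)$.

\paragraph{Conclusion.}
On this last event, \eqref{eq:schur} and the assumption $h_j\ge\eps n$ give
\[
((H+S_n)^{-1})_{jj}\le\frac1{h_j+n_j-3\delta n}\le\frac{1+\eps/3}{h_j+n_j}.
\]
The same bound holds surely for $j\in I_0$, where $n_j\le2\delta n$. In all cases, the entry is at most $1/h_j\le(1+1/\eps)/(h_j+n_j)$. Taking expectations proves the claim for $n\ge n_0(\eps)$.\qed

\subsection{Proof of Theorem~\ref{thm:edge}(ii)}

Assume that $B$ is diagonal, and let $\delta=\eps/4$. Consider the nonempty sets among $I_k=\{j:k\delta\le\sqrt{b_j}<(k+1)\delta\}$; there are $J\le1/\delta+1$ of them. Set
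\[
t_k=(k+1)\delta,\qquad w_k=\frac{d_k}{n(1-t_k-2\delta)^2}.
\]
For $j\in I_k$,
\[
1-t_k-2\delta\ge(1-\eps-\sqrt{b_j})+\delta\ge(1+\delta)(1-\eps-\sqrt{b_j}).
\]
Hence $\sum_kw_k\le(1+\delta)^{-2}\le1-\delta/2$. We use the block design with $p_k=w_k+(1-\sum_lw_l)/J\ge\delta/(2J)$. Note that $\sqrt{d_k}\le(1-t_k-2\delta)\sqrt{np_k}$.

By Hoeffding's inequality and \eqref{eq:DS}, with probability at least $1-Ce^{-cn}$ we have, for all $k$, both $\sqrt{N_k}\ge(1-\delta)\sqrt{np_k}$ and
\[
\smin(Z_k)\ge\sqrt{N_k}-\sqrt{d_k}-\delta\sqrt{np_k}\ge t_k\sqrt{np_k}.
\]
By \eqref{eq:block}, it follows that $\wh\Sigma_n\succeq\bigoplus_kt_k^2I\succ B$.\qed

\section{Proof of Theorem~\ref{thm:det}}\label{sec:proof-det}

The case $\lambda=0$ follows from the case $\lambda>0$ by monotone convergence, so assume that $\lambda>0$. Let $L(P)=\E\log\det(\lambda I+S_n)$ under the design $P$. This is finite when $P$ has a finite second moment. We first show that $L$ is concave. As in the interpolation method for sparse random structures \cite{BGT}, this comes from the positivity of a two-observation kernel.

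Let $P_t=P_0+t\mu$ be a segment of such designs. Then $L(P_t)$ is a polynomial in $t$, which is affine if $n=1$. For $n\ge2$,
\[
\frac{\mathrm d^2}{\mathrm dt^2}L(P_t)=n(n-1)\,\E\iint\log\det(Q+xx^\top+yy^\top)\,\mu(\mathrm dx)\mu(\mathrm dy),
\]
where $Q=\lambda I+S_{n-2}$ is formed from observations with law $P_t$. Let $u_x=Q^{-1/2}x/(1+\|x\|_{Q^{-1}}^2)^{1/2}$. The integrand equals
\[
\log\det Q+\log(1+\|x\|_{Q^{-1}}^2)+\log(1+\|y\|_{Q^{-1}}^2)+\log(1-\langle u_x,u_y\rangle^2).
\]
The first three terms integrate to zero, because $\mu$ has total mass zero. The last term is bounded in absolute value by $\log(1+\|x\|^2/\lambda)$, and its integral is
\[
-\sum_{l\ge1}\frac1l\Big\|\int u_x^{\otimes2l}\,\mu(\mathrm dx)\Big\|^2\le0.
\]
Thus $L$ is concave.

Now let $P^*$ be the law of $\|X\|U$, where $X\sim P$ and $U$ is independent and uniform on the unit sphere. The derivative of $L$ at $P^*$ in the direction $P-P^*$ is $n\int\varphi\,\mathrm d(P-P^*)$, where
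\[
\varphi(x)=\E_{P^*}\log\det(\lambda I+S_{n-1}+xx^\top).
\]
The function $\varphi$ depends only on $\|x\|$, so this derivative vanishes. By concavity, $L(P)\le L(P^*)$. Finally, given the directions $U_i$, the map $(r_i)\mapsto\log\det(\lambda I+\sum_ir_iU_iU_i^\top)$ is concave and nondecreasing. Jensen's inequality and $\E\|X\|^2\le d$ give $L(P^*)\le\E\log\det(\lambda I+S_n^\circ)$.\qed

\section{Conclusion}

We have described the limits of independent sampling with a prescribed covariance, for the variances of least squares, the posterior variances of ridge regression and the lower edge of the sample covariance matrix. In each case, the possible performances are governed by one additive constraint, which holds for every distribution and is asymptotically attained by block designs. Gaussian covariates correspond to an equal allocation among directions, and can be far from optimal when the criterion is anisotropic.

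Several questions are not settled here. Apart from Theorem~\ref{thm:det}, our constructions are optimal only asymptotically. In particular, we do not prove that the sphere exactly minimizes $\E\tr(S_n^{-1})$ among isotropic designs, as conjectured by Holzm\"uller \cite{H}. The upper bound of Theorem~\ref{thm:risk} requires $n-d\ge n^{2/3}$; when $n-d$ is of order $\sqrt n$ or smaller, the fluctuations of the block counts call for a different construction. The converse part of Theorem~\ref{thm:ridge} does not cover vanishing noise. Finally, we do not expect the power $\eps^5$ in Theorem~\ref{thm:edge} to be optimal.

\begin{thebibliography}{99}\small
\bibitem{ALWZ} R. Alweiss, S. Lovett, K. Wu and J. Zhang. Improved bounds for the sunflower lemma. \emph{Ann. of Math.}, 194, 2021.
\bibitem{A} T. W. Anderson. \emph{An Introduction to Multivariate Statistical Analysis}. Wiley, third edition, 2003.
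\bibitem{BY} Z. D. Bai and Y. Q. Yin. Limit of the smallest eigenvalue of a large dimensional sample covariance matrix. \emph{Ann. Probab.}, 21, 1993.
\bibitem{BSS} J. Batson, D. Spielman and N. Srivastava. Twice-Ramanujan sparsifiers. \emph{SIAM J. Comput.}, 41, 2012.
\bibitem{BGT} M. Bayati, D. Gamarnik and P. Tetali. Combinatorial approach to the interpolation method and scaling limits in sparse random graphs. \emph{Ann. Probab.}, 41, 2013.
\bibitem{CT} D. Chafa\"{\i} and K. Tikhomirov. On the convergence of the extremal eigenvalues of empirical covariance matrices with dependence. \emph{Probab. Theory Related Fields}, 170, 2018.
\bibitem{DS} K. Davidson and S. Szarek. Local operator theory, random matrices and Banach spaces. In \emph{Handbook of the Geometry of Banach Spaces}, vol.~I, 2001.
\bibitem{DW} E. Dobriban and S. Wager. High-dimensional asymptotics of prediction: ridge regression and classification. \emph{Ann. Statist.}, 46, 2018.
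\bibitem{EME} A. El Hanchi, C. Maddison and M. Erdogdu. Minimax linear regression under the quantile risk. arXiv:2406.12145, 2024.
\bibitem{EW} E. Epperly and R. Webber. Sharp analysis of sketched least squares and randomized low-rank approximation. arXiv:2605.19096, 2026.
\bibitem{H} D. Holzm\"uller. On the universality of the double descent peak in ridgeless regression. In \emph{ICLR}, 2021.
\bibitem{KM} V. Koltchinskii and S. Mendelson. Bounding the smallest singular value of a random matrix without concentration. \emph{Int. Math. Res. Not.}, 2015.
\bibitem{LZCF} Y. Liu, H. Zhang, Q. Chen and C. Fang. Optimal algorithms in linear regression under covariate shift: on the importance of precondition. arXiv:2502.09047, 2025.
\bibitem{MP} V. A. Marchenko and L. A. Pastur. Distribution of eigenvalues for some sets of random matrices. \emph{Mat. Sb.}, 72, 1967.
\bibitem{M} J. Mourtada. Exact minimax risk for linear least squares, and the lower tail of sample covariance matrices. \emph{Ann. Statist.}, 50, 2022. arXiv:1912.10754.
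\bibitem{N} J. Neyman. On the two different aspects of the representative method. \emph{J. Roy. Statist. Soc.}, 97, 1934.
\bibitem{O} R. I. Oliveira. The lower tail of random quadratic forms with applications to ordinary least squares. \emph{Probab. Theory Related Fields}, 166, 2016.
\bibitem{OV} M. Opper and F. Vivarelli. General bounds on Bayes errors for regression with Gaussian processes. In \emph{NIPS}, 1998.
\bibitem{PWX} R. Pathak, M. Wainwright and L. Xiao. Noisy recovery from random linear observations: sharp minimax rates under elliptical constraints. \emph{Ann. Statist.}, 52, 2024.
\bibitem{Pu} F. Pukelsheim. \emph{Optimal Design of Experiments}. SIAM, 2006.
\bibitem{SH} P. Sollich and A. Halees. Learning curves for Gaussian process regression: approximations and bounds. \emph{Neural Comput.}, 14, 2002.
\bibitem{ST} N. Srivastava and L. Trevisan. An Alon--Boppana type bound for weighted graphs and lowerbounds for spectral sparsification. In \emph{SODA}, 2018.
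\bibitem{SV} N. Srivastava and R. Vershynin. Covariance estimation for distributions with $2+\eps$ moments. \emph{Ann. Probab.}, 41, 2013.
\end{thebibliography}

\end{document}
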